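\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{setspace}
\usepackage{natbib}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\onehalfspacing

\title{A Short Proof of Equilibrium Existence and Uniqueness\\
in the Generalized First-Price Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ostrovsky and Skrzypacz showed that with two bidders and uniformly distributed
quality scores, the Generalized First-Price Auction has exactly one symmetric
pure-strategy equilibrium. We give a shorter proof. If a bidder's probability of
winning is not capped at one, her payoff becomes a parabola that lies above the
true payoff and is tangent to it at her opponent's bid. Existence, uniqueness,
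and the equilibrium bid all follow from locating the vertex of that parabola.
\end{abstract}

\section{Introduction}

In the earliest sponsored search auctions, ads were listed in order of their
bids, and an advertiser was charged her own bid for every click. Bids in this
Generalized First-Price Auction (GFP) did not settle down. An advertiser wants to
beat the rival below her by as little as possible, which invites that rival to
overtake her, and the result was persistent cycling \citep{EO2007}. Search
engines moved to the Generalized Second-Price Auction (GSP), analyzed by
\cite{EOS2007} and \cite{Varian2007}.

\cite{OS2026}, henceforth OS, showed that the instability can disappear when bids
are weighted by random quality scores. Their main result (Theorem~1) is that in a
basic model with two bidders and two slots, GFP has a unique symmetric
pure-strategy equilibrium. From it they deduce that GFP raises more revenue than
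GSP in that model (Theorem~2).

We know of two proofs of the main result, both in OS. The first derives two
formulas for a bidder's payoff, one for bids below the opponent's and one for
bids above it. It checks that they join differentiably, solves the first-order
condition, and shows that each piece is concave, using a second derivative for
the upper piece. The second proof goes through the general theory in their
Section~5. It differentiates the expected number of clicks under the integral
sign (Theorem~3), shows that convexity of the reciprocal of that function
suffices for existence (Lemma~2), and then verifies this condition (Corollary~1).

In this note, we replace these steps with a single estimate. We never compute the
payoff from outbidding the opponent, and we need no concavity or other shape
property of the true payoff. The formula for low bids is a parabola. We observe
that at high bids the same parabola overstates the payoff, and that it does so
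only to second order. The first fact gives existence and the second gives
uniqueness.\footnote{The parabola is equation~(3) of OS, who use it only for bids
up to the opponent's. Proving optimality by means of a tangent upper bound is a
standard device. Lemma~2 of OS applies it to the reciprocal of expected clicks,
under a convexity condition familiar from price competition \citep{CN1991}, and
our upper bound could also be deduced from the concavity established in their
Corollary~1. Our contribution is to obtain the bound by deleting a minimum, and
to notice that this step, with its error estimate, is the whole proof.}

We describe the model (Section~2), prove the main result (Section~3), and recover
the revenue comparison from it (Section~4). Section~5, which is not needed for
either result, extends the proof to decreasing densities and shows that the basic
model has no other equilibria, whether asymmetric or mixed. We do not revisit the
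results of OS on more than two bidders or on heterogeneous bidders. Section~6
concludes.

\section{Basic Model}

The model is that of OS. There are two bidders, each with value $1$ per click,
and two slots, with visibilities $1$ and $\alpha\in(0,1)$. The bidders choose
bids $b_1,b_2\ge0$ simultaneously. Quality scores $q_1,q_2$ are then drawn
independently and uniformly from $[0,1]$, and the top slot goes to the bidder
with the larger product $b_iq_i$. Ties may be broken by any rule. Bidder $i$
receives $q_i$ clicks in the top slot and $\alpha q_i$ clicks in the other, and
in GFP she pays $b_i$ for each click.

A bidder with quality $q$ who bids $x$ against a bid $b>0$ takes the top slot
with probability $\min\{1,xq/b\}$. Her expected payoff is therefore
\begin{equation}\label{eq:payoff}
U(x,b)=\int_0^1(1-x)\,q\,\Big(\alpha+(1-\alpha)\min\Big\{1,\frac{xq}{b}\Big\}\Big)\,dq .
\end{equation}

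\section{Existence and Uniqueness of a Pure-Strategy Equilibrium}

The main result is the following.

\begin{theorem}[Ostrovsky and Skrzypacz]\label{th:main}
For every $\alpha\in(0,1)$, GFP has exactly one symmetric pure-strategy
equilibrium. In it, each bidder bids
\[
b^*=\frac{2(1-\alpha)}{4-\alpha}.
\]
\end{theorem}

The idea is to let the bidder pretend that her probability of winning can exceed
one. This can only make deviations look better, so a bid that is optimal under
the pretense is truly optimal. It also makes almost no difference for small
deviations, so a small deviation that pays under the pretense truly pays.

\medskip
\begin{proof}
Bids of $1$ or more earn at most $0$ and a zero bid earns at least $\alpha/2$, so
we may discard bids of $1$ or more. The profile $(0,0)$ is not an equilibrium:
only one ad can be on top, so some bidder earns less than $1/2$, whereas a small
bid $x>0$ would earn her $(1-x)/2$.

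Now fix $b\in(0,1)$. Replacing $\min\{1,xq/b\}$ by $xq/b$ in \eqref{eq:payoff}
gives the concave parabola
\[
P(x)=(1-x)\Big(\frac{\alpha}{2}+\frac{1-\alpha}{3}\cdot\frac{x}{b}\Big),
\]
and for all $x\in[0,1]$,
\begin{equation}\label{eq:key}
0\le P(x)-U(x,b)\le\Big(\frac{x}{b}-1\Big)^2 .
\end{equation}
Indeed, the replacement raises the integrand only where $b/x<q\le1$. When this
interval is nonempty, both its length and the increase are at most $x/b-1$.

If $b$ is the vertex of $P$, then \eqref{eq:key} gives
$U(x,b)\le P(x)\le P(b)=U(b,b)$, so $(b,b)$ is an equilibrium. If it is not, then
$P'(b)\ne0$, and \eqref{eq:key} gives
$U(x,b)-U(b,b)=P'(b)(x-b)+O\big((x-b)^2\big)$, so a small step toward the vertex
is profitable. The vertex is the average of the two roots of $P$. Hence $(b,b)$
is an equilibrium if and only if
\[
2b=1-\frac{3\alpha b}{2(1-\alpha)},
\]
that is, if and only if $b=b^*$, which does lie in $(0,1)$.
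\end{proof}

\medskip
The proof also measures the cost of deviating. At $b=b^*$ the leading coefficient
of $P$ is $-(4-\alpha)/6$, so any bid $x\in[0,1]$ earns at least
$\frac{4-\alpha}{6}(x-b^*)^2$ less than the equilibrium bid.

\section{Revenue Comparison with GSP}

The revenue comparison follows from Theorem~\ref{th:main} just as in OS, and we
include their argument for completeness. With equal positive bids, the ad of
higher quality is on top. The higher and lower qualities have means $2/3$ and
$1/3$, so GFP collects $b^*(2+\alpha)/3$.

In GSP, the lower slot is free, and bidder $i$ pays $b_jq_j/q_i$ per click in the
top slot. Moving up thus brings her $(1-\alpha)q_i$ extra clicks at a total cost
of $b_jq_j$. The bid $1-\alpha$ wins exactly when this trade is worthwhile, so it
is optimal against every $b_j$. When both bidders use it, the winner's total
payment is $(1-\alpha)\min\{q_1,q_2\}$, with mean $(1-\alpha)/3$. The ratio of
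the two revenues is $(4+2\alpha)/(4-\alpha)>1$, which proves:

\begin{theorem}[Ostrovsky and Skrzypacz]
For every $\alpha\in(0,1)$, expected revenues in these equilibria satisfy
\[
REV_{GFP}=\frac{2(1-\alpha)(2+\alpha)}{3(4-\alpha)}>\frac{1-\alpha}{3}=REV_{GSP}.
\]
\end{theorem}

\section{Generalizations and Extensions}

Let $F$ be the distribution function of a quality score $q$. In this section we
write
\[
C(r)=\E\big[q\big(\alpha+(1-\alpha)F(rq)\big)\big]
\]
for the expected clicks of a bidder whose bid is $r$ times her opponent's, so
that $U(x,b)=(1-x)C(x/b)$.

\subsection{Decreasing Densities}

Deleting the minimum in \eqref{eq:payoff} amounts to replacing $F$ by its tangent
line. The same step works for any concave $F$, and gives a direct proof of
Corollary~1 of OS.

\begin{proposition}
Suppose the two quality scores are i.i.d., with a finite mean and a density $f$
on $(0,\infty)$ that is weakly decreasing. Let $A=C(1)$ and
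$B=(1-\alpha)\E[q^2f(q)]$. Then GFP has exactly one symmetric pure-strategy
equilibrium, with bid $B/(A+B)$.
\end{proposition}

\begin{proof}
The first paragraph of the proof of Theorem~\ref{th:main} applies with $\E[q]$ in
place of $1/2$. Fix $b\in(0,1)$. Since $f$ is weakly decreasing, for all $r\ge0$
and $q>0$,
\[
F(rq)\le F(q)+(r-1)\,qf(q).
\]
Setting $r=0$ shows that $qf(q)\le1$, so $0<B<\infty$. The inequality also gives,
for $x\in[0,1]$,
\[
U(x,b)\le P(x):=(1-x)\Big(A+B\Big(\frac xb-1\Big)\Big),
\]
with equality at $x=b$. For $r\ge1/2$ we have
$|F(rq)-F(q)|\le|r-1|\,qf(q/2)\le2|r-1|$, so dominated convergence yields
$C'(1)=B$. Thus $P(x)-U(x,b)=o(|x-b|)$, and as before, $(b,b)$ is an equilibrium
if and only if $b$ is the vertex of $P$. The roots of $P$ are $1$ and
$b(1-A/B)$, so this happens exactly when $b=B/(A+B)$.
\end{proof}

\subsection{Asymmetric and Mixed Strategies}

We return to uniform quality scores. Theorem~4 of OS, applied to equal values,
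rules out asymmetric pure-strategy equilibria by solving both bidders'
first-order conditions. The argument below avoids that computation and covers
mixed strategies as well.\footnote{Its ingredients are standard: strict concavity
excludes mixing, and the last step is a revealed-preference comparison. See
\cite{Hefti2017} for a general treatment of symmetric games that likewise handles
symmetric and asymmetric equilibria separately.}

\begin{proposition}
In the basic model, $(b^*,b^*)$ is the only Nash equilibrium of GFP, pure or
mixed.
\end{proposition}

\begin{proof}
Consider any equilibrium. Bids of $1$ or more are not used. Suppose one bidder
bids zero with probability one. Then every positive bid of her opponent can be
improved, so he also bids zero, and we have already excluded $(0,0)$. Thus each
bidder makes a positive bid with positive probability.

For $b\in(0,1)$, the integrand in \eqref{eq:payoff}, as a function of
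$x\in[0,1]$, is the minimum of a linear function and a concave parabola. For
$0<q<b$ it equals the parabola. Hence $U(\cdot,b)$ is strictly concave on
$[0,1]$. Against a zero bid, the payoff is $(1-x)/2$ for $x>0$ and at most $1/2$
for $x=0$, which is also concave. Each bidder's expected payoff is therefore
strictly concave in her own bid, so the equilibrium is pure, with
$b_1,b_2\in(0,1)$.

Let $r=b_1/b_2$. Neither bidder gains by copying the other's bid, so
\[
(1-b_1)C(r)\ge(1-b_2)C(1)\qquad\text{and}\qquad(1-b_2)C(1/r)\ge(1-b_1)C(1).
\]
Multiplying gives $C(r)C(1/r)\ge C(1)^2$, and hence $C(r)+C(1/r)\ge2C(1)$. The
left side is the expected total number of clicks in equilibrium. The right side
is the total when the ad of higher quality is always on top. If $r\ne1$, the ad
of lower quality is on top with positive probability, making the left side
strictly smaller. So $b_1=b_2$, and Theorem~\ref{th:main} applies.
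\end{proof}

\section{Conclusion}

The existence and uniqueness theorem of OS rests on one property of the basic
model: the probability of winning is linear in the bid until it reaches one.
Removing the cap leaves the symmetric equilibria unchanged and makes each
bidder's problem quadratic, so that the equilibrium bid solves a linear equation.

\end{document}
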